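\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\a{\alpha}
\def\b{\beta}
\def\ep{\varepsilon}
\def\GL{{\rm GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\title{The Minkowski chain and the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Duke characterized badly approximable linear forms by means of the Minkowski chain, using successive minima and reduced bases. We give a short proof of their theorem from Dirichlet's box principle and the expansion of one determinant. The same argument yields their version of Dirichlet's theorem for bases and one implication of their criterion for singular forms. We show that the other implication is false for forms in two or more variables, and we prove a corrected criterion.
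\end{abstract}

\maketitle

\section{Introduction}

The continued fraction of an irrational number records how closely that number can be approached by rationals. In particular, bounded partial quotients characterize the badly approximable numbers \cite[Ch.~I, Thm 5F]{Sch}. For a linear form in several variables, one substitute for the continued fraction is a sequence of integral matrices introduced by Minkowski \cite{Min1} in 1899 to recognize algebraic numbers. Andersen and Duke \cite{AD} named it the Minkowski chain and proved that it also recognizes badly approximable forms: these are the forms for which a certain ratio attached to the matrices stays away from zero.

One direction of their proof follows Minkowski and rests on his theorem on successive minima. The other passes to a one-parameter family of lattices and uses a case of Dani's correspondence \cite{Da}, the existence of reduced bases, and inequalities for such bases.

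The purpose of this note is to prove the theorem without any of these tools. For one direction we apply the box principle to several boxes, each long in a different coordinate. The resulting vectors form a matrix with a dominant diagonal, so they are independent. For the other direction it is enough that a non-singular integral matrix has determinant at least one in absolute value.

A companion statement in \cite{AD} says that a form is singular exactly when the same ratio tends to zero.\footnote{Statements and numbering from \cite{AD} are those of the arXiv version.} We prove that the condition is necessary. It is not sufficient, as an explicit example will show, but a small change repairs it.

The chain is defined in \S\ref{chain} and the results are stated in \S\ref{results}. The proofs, which occupy the rest of the note, assume no result from \cite{AD}.

\section{The Minkowski chain}\label{chain}

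Let $\a=(\a_1,\dots,\a_n)\in\R^n$ and $\ell=n+1$. We write vectors of $\Z^\ell$ as $r=(q,p)$ with $q\in\Z^n$ and $p\in\Z$, and put
\[
L_\a(q)=\a_1q_1+\cdots+\a_nq_n,\qquad \xi(r)=L_\a(q)+p.
\]
The largest absolute value of an entry of a vector or matrix is denoted by $\|\cdot\|_\infty$.

Suppose that $\a_1,\dots,\a_n,1$ are linearly independent over $\Q$. Given $m\in\Z^+$, choose $w_1,\dots,w_\ell$ in turn, so that $w_i$ minimizes $|\xi|$ among the $r\in\Z^\ell$ with $\|r\|_\infty\le m$ that lie outside the real span of $w_1,\dots,w_{i-1}$. Each $w_i$ is unique once its first non-zero entry is made positive. Let $A_m$ be the matrix with these rows (compare the proof of \cite[Lemma 5.1]{AD}), and set $\b_i(m)=\xi(w_i)$. Then
\[
0<|\b_1(m)|<\cdots<|\b_\ell(m)|.
\]
If $r_1,\dots,r_\ell\in\Z^\ell$ are linearly independent and have norm at most $m$, then one of them lies outside the span of $w_1,\dots,w_n$, and so
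\begin{equation}\label{last}
|\b_\ell(m)|\le\max_i|\xi(r_i)|.
\end{equation}

Deleting repetitions from $A_1,A_2,\dots$ leaves the \emph{Minkowski chain} $B_1,B_2,\dots$. When $B_k=A_m$, the ratio studied in \cite{AD} is $\a_{k,1}=\b_1(m)/\b_\ell(m)$. It is convenient to index by $m$ instead and to write
\[
\rho(m)=\frac{|\b_1(m)|}{|\b_\ell(m)|}.
\]
Dirichlet's theorem gives $\b_1(m)\to0$, so the sequence $\rho(m)$ is the sequence $|\a_{k,1}|$ with each term repeated finitely many times.

\section{Results on linear forms}\label{results}

Let $\|x\|$ be the distance from $x\in\R$ to $\Z$, and for $Q\in\Z^+$ define
\[
\psi(Q)=\min\{\|L_\a(q)\| : q\in\Z^n,\ 0<\|q\|_\infty\le Q\}.
\]
The form $L_\a$ is \emph{badly approximable} if $\inf_Q Q^n\psi(Q)>0$, and it is \emph{singular} if $Q^n\psi(Q)\to0$. Our main concern is the following criterion.

\begin{theorem}[Andersen--Duke {\cite[Thm 3]{AD}}]\label{bad}
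Let $\a_1,\dots,\a_n,1$ be linearly independent over $\Q$. Then $L_\a$ is badly approximable if and only if $\inf_k|\a_{k,1}|>0$.
\end{theorem}

Singular forms can be recognized by comparing two matrices of the chain.

\begin{theorem}\label{sing}
Let $\a_1,\dots,\a_n,1$ be linearly independent over $\Q$. Then $L_\a$ is singular if and only if
\[
\lim_{m\to\infty}\frac{\b_1(m)}{\b_\ell(Dm)}=0\qquad\text{for every } D\in\Z^+.
\]
In particular, $\a_{k,1}\to0$ whenever $L_\a$ is singular.
\end{theorem}

Theorem 5 of \cite{AD} asserts that the case $D=1$ already characterizes singular forms. This is true for $n=1$ (see the end of \S\ref{example}) but for no larger $n$.

\begin{theorem}\label{counter}
Let $n\ge2$, and put
\[
\theta=\frac{1}{2^{1!}+}\;\frac{1}{2^{2!}+}\;\frac{1}{2^{3!}+}\cdots,
\qquad
\a=(\theta^n,\dots,\theta^2,\theta-2\theta^2).
\]
Then $\a_1,\dots,\a_n,1$ are linearly independent over $\Q$ and $\a_{k,1}\to0$, but $L_\a$ is not singular.
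\end{theorem}

The method also gives the other characterization of badly approximable forms in \cite{AD}. We omit the value $Q=1$, for which no admissible matrix can exist.

\begin{theorem}[Andersen--Duke {\cite[Thm 6]{AD}}]\label{basis}
Let $\a\in\R^n$. Then $L_\a$ is badly approximable if and only if, for some $C>0$ and all integers $Q\ge2$, the inequalities
\[
\|A\|_\infty<Q,\qquad \|A(\a_1,\dots,\a_n,1)^\top\|_\infty<CQ^{-n}
\]
have a solution $A\in\GL(\ell,\Z)$.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[label=(\roman*)]
\item The idea behind Lemma \ref{key} below is borrowed from the classical proof of Dirichlet's unit theorem. There one constructs units that are large at a single place, and a dominant diagonal shows that they are independent; see Minkowski \cite{Min2}, and Taussky \cite{Ta} for the history of the determinant criterion. Up to constants, the statement of the lemma is a familiar consequence of the theorem on successive minima. The determinant estimates we use are also classical. Our contribution to Theorems \ref{bad} and \ref{basis} is to show that these elementary devices suffice.
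\item Akhunzhanov and Moshchevitin \cite{AM} proved a related criterion for bad approximability, in which the ratio is formed from two consecutive best approximations.
\item The proof of \cite[Thm 5]{AD} repeats the argument of \cite[Lemma 5.3]{AD} at a value of $m$ with $\psi(m)\ge cm^{-n}$. That argument needs the corresponding bound at a second scale, the first minimum of an auxiliary norm. A badly approximable form satisfies the bound at every scale, but a non-singular form need not.
\end{enumerate}
\end{remarks}

The tools are prepared in \S\ref{box}, and Theorems \ref{bad} and \ref{sing} are deduced in \S\ref{proofs}. Theorem \ref{counter} is proved in \S\ref{example} and Theorem \ref{basis} in \S\ref{bases}.

\section{The box principle}\label{box}

In this section $\a\in\R^n$ is arbitrary. Fix an integer $S\ge1+|\a_1|+\cdots+|\a_n|$. Since $p=\xi(r)-L_\a(q)$, we have
\begin{equation}\label{size}
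\|r\|_\infty\le S\|q\|_\infty\qquad\text{whenever $q\ne0$ and $|\xi(r)|\le1$.}
\end{equation}

For any $N_1,\dots,N_n\in\Z^+$ there is an $r=(q,p)\in\Z^\ell$ with
\begin{equation}\label{dir}
q\ne0,\qquad |q_j|\le N_j\quad(1\le j\le n),\qquad |\xi(r)|<(N_1\cdots N_n)^{-1}.
\end{equation}
This is Dirichlet's theorem. To prove it, cut $[0,1)$ into $N_1\cdots N_n$ equal half-open intervals. There are more than that many $x\in\Z^n$ with $0\le x_j\le N_j$, so for two of them the fractional parts of $L_\a(x)$ lie in the same interval. Take $q$ to be their difference.

\begin{lemma}\label{key}
Let $t,K\in\Z^+$ satisfy $Kt^n\psi(\ell t)\ge\ell$. Then there are linearly independent $r_1,\dots,r_\ell\in\Z^\ell$ with $\|r_i\|_\infty\le SKt$ and $|\xi(r_i)|<t^{-n}$.
\end{lemma}

\begin{proof}
Consider the linear map
\[
y(r)=\big(q_1/t,\dots,q_n/t,\;Kt^n\xi(r)\big).
\]
If $q\ne0$ then $\|y(r)\|_\infty\ge\ell$, because either $\|q\|_\infty>\ell t$ or $|\xi(r)|\ge\psi(\ell t)$.

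For $i\le n$ let $r_i$ solve \eqref{dir} with $N_i=Kt$ and all other $N_j=t$. Let $r_\ell$ solve \eqref{dir} with all $N_j=t$. By \eqref{size} these vectors obey the required bounds. Moreover $|y_j(r_i)|\le1$ for every $j\ne i$, which forces $|y_i(r_i)|\ge\ell$.

Now suppose that $\sum c_ir_i=0$, and choose $j$ with $|c_j|$ largest. Applying $y_j$ gives
\[
\ell|c_j|\le|c_jy_j(r_j)|=\Big|\sum_{i\ne j}c_iy_j(r_i)\Big|\le n|c_j|.
\]
Hence all the $c_i$ vanish.
\end{proof}

\section{Badly approximable and singular forms}\label{proofs}

We need two inequalities for the chain. The first is
\begin{equation}\label{first}
|\b_1(SQ)|\le\psi(Q)\le|\b_1(Q)|.
\end{equation}
Its left half follows from \eqref{size}. Its right half follows from the definitions, since a non-zero $r$ with $q=0$ has $|\xi(r)|\ge1$.

For the second, add $\a_j$ times the $j^{th}$ column of $A_m$ to the last column, for each $j\le n$. The last column then consists of the $\b_i(m)$, and expanding the determinant gives
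\begin{equation}\label{det}
1\le|\det A_m|\le\ell!\,m^n|\b_\ell(m)|.
\end{equation}

\subsection*{Proof of Theorem \ref{bad}}
If $\rho(m)\ge\delta>0$ for all $m$, then \eqref{first} and \eqref{det} give
\[
\psi(Q)\ge|\b_1(SQ)|\ge\delta\,|\b_\ell(SQ)|\ge\frac{\delta}{\ell!\,S^n}\,Q^{-n},
\]
so $L_\a$ is badly approximable.

Conversely, let $\psi(Q)\ge cQ^{-n}$ for all $Q$, where $c>0$. Fix an integer $K\ge\ell^\ell/c$, so that Lemma \ref{key} applies to every $t$. For $m\ge SK$ take $t=\lfloor m/(SK)\rfloor\ge m/(2SK)$. The lemma and \eqref{last} give
\[
|\b_\ell(m)|<t^{-n}\le(2SK)^nm^{-n},
\]
while $|\b_1(m)|\ge cm^{-n}$ by \eqref{first}. Thus $\rho(m)>c\,(2SK)^{-n}$ for $m\ge SK$, and the finitely many other values of $\rho$ are positive. \qed

\subsection*{Proof of Theorem \ref{sing}}
If $L_\a$ is singular, then $|\b_1(m)|\le\psi(\lfloor m/S\rfloor)=o(m^{-n})$ by \eqref{first} and the monotonicity of $|\b_1|$. Hence by \eqref{det}
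\[
\frac{|\b_1(m)|}{|\b_\ell(Dm)|}\le\ell!\,(Dm)^n|\b_1(m)|\longrightarrow0.
\]

If $L_\a$ is not singular, there is a $c>0$ with $\psi(Q)\ge cQ^{-n}$ for infinitely many $Q\ge\ell$. Fix an integer $K\ge2^n\ell^\ell/c$. For each such $Q$ put $t=\lfloor Q/\ell\rfloor$, so that $\ell t\le Q\le2\ell t$ and
\[
|\b_1(t)|\ge\psi(\ell t)\ge c\,(2\ell t)^{-n}\ge\frac{\ell}{Kt^n}.
\]
Lemma \ref{key} and \eqref{last} now give $|\b_\ell(SKt)|<t^{-n}$. With $D=SK$ we obtain $|\b_1(t)/\b_\ell(Dt)|>\ell/K$ for infinitely many $t$. \qed

\section{A non-singular form}\label{example}

\subsection*{Proof of Theorem \ref{counter}}
The denominator $b_j$ of the $j^{th}$ convergent of $\theta$ satisfies
\[
2^{j!}\le b_j\le\prod_{i=1}^j(2^{i!}+1)\le2^{4\cdot j!},
\]
so $b_{j+1}$ eventually exceeds any fixed power of $b_j$. Thus $\theta$ is a Liouville number and is transcendental, which gives the linear independence. Since $0<\theta<\frac12$, the $\a_i$ are positive and their sum $\sigma$ satisfies
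\begin{equation}\label{sigma}
\sigma<\theta-2\theta^2+\frac{\theta^2}{1-\theta}<\theta.
\end{equation}

Identify $r=(q,p)\in\Z^\ell$ with the polynomial
\[
P(X)=q_1X^n+\cdots+q_{n-1}X^2+q_n(X-2X^2)+p,
\]
so that $\xi(r)=P(\theta)$, and write $H(P)=\|r\|_\infty$. Every integral polynomial of degree at most $n$ arises exactly once. Its coefficients are the entries of $r$, except that $q_{n-1}$ is replaced by $q_{n-1}-2q_n$. Hence $H(P)$ and the largest absolute value of a coefficient are within a factor $3$ of each other.

Let $a/b$, $a'/b'$, $a''/b''$ be consecutive convergents of $\theta$, with $b$ sufficiently large in terms of $n$. The integer
\[
N(P)=(b')^nP(a'/b')
\]
depends linearly on $P$. As $|\theta-a'/b'|<1/(b'b'')$, the mean value theorem gives
\begin{equation}\label{near}
|N(P)-(b')^nP(\theta)|\le\frac{3n^2(b')^n}{b''}\le\frac12\qquad\text{whenever } H(P)\le b'.
\end{equation}

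\medskip\noindent
\emph{The form is not singular.} Here we follow the argument of Davenport and Schmidt \cite[\S3]{DS}, as adapted in the proof of \cite[Thm 4]{AD}. Let $Q=\lfloor b'/4\rfloor$, and let $r=(q,p)$ satisfy $0<\|q\|_\infty\le Q$ and $|\xi(r)|=\psi(Q)$. Then $|p|\le\sigma Q+\frac12\le Q$, so $H(P)\le Q$. The leading coefficient of $P$ is therefore smaller than $b'$ in absolute value, and $a'/b'$ cannot be a root. Thus $|N(P)|\ge1$, and \eqref{near} yields
\[
\psi(Q)\ge\tfrac12(b')^{-n}\ge\tfrac12(5Q)^{-n}.
\]
This holds for arbitrarily large $Q$.

\medskip\noindent
\emph{The last row is large.} We claim that
\begin{equation}\label{large}
|\b_\ell(m)|>b\,(b')^{-n}\qquad\text{for } m\le b'.
\end{equation}
Suppose that $H(P)\le b'$ and $|P(\theta)|\le b\,(b')^{-n}$. Then $|N(P)|\le b$ by \eqref{near}, and $|P(0)|=|p|\le\sigma b'+1$. Put $\ep=ab'-a'b=\pm1$. By the definition of $N$,
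\[
a^nN(P)\equiv(ab')^nP(0)\equiv\ep^nP(0)\pmod{a'}.
\]
On the other hand, since $b^{n+1}/b'\to0$ and $a'/b'\to\theta$, it follows from \eqref{sigma} that
\[
|a^nN(P)-\ep^nP(0)|\le b^{n+1}+\sigma b'+1<a'.
\]
Therefore $a^nN(P)=\ep^nP(0)$. This linear relation is non-trivial, as it fails for $b'X-a'$. It cannot hold for all the rows of $A_m$, and \eqref{large} follows.

\medskip\noindent
\emph{The ratio tends to zero.} Let $U=bX-a$, so that $|U(\theta)|<1/b'$, and put $M=3(2b)^n$. Then $H(U^n)\le M$, and $H(XU)=\max(|b-2a|,a)\le b$.

If $b\le m<M$, the polynomial $XU$ shows that $|\b_1(m)|<1/b'$, and \eqref{det} gives $\rho(m)<\ell!\,M^n/b'$. If $M\le m\le b'$, the polynomial $U^n$ shows that $|\b_1(m)|<(b')^{-n}$, and \eqref{large} gives $\rho(m)<1/b$. Both bounds tend to zero as $b\to\infty$, and the intervals $[b,b']$ cover all large $m$. Hence $\rho(m)\to0$. \qed

\begin{remarks}\hfill
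\begin{enumerate}[label=(\roman*)]
\item In a related construction, Moshchevitin \cite[\S2]{Mo} uses rapidly growing partial quotients to obtain a real $x$ for which $(x,x^3)$ is singular.
\item There is no such example for $n=1$. Indeed, for infinitely many $m$ the first rows $w$ of $A_m$ and $w'$ of $A_{m+1}$ satisfy $|\xi(w')|<|\xi(w)|<\min(1,|\a|)$. Then $\|w'\|_\infty=m+1$, so $w$ and $w'$ are not proportional. They lie in the same open quadrant, so $\|w'-w\|_\infty\le m$. Applying \eqref{last} to $w$ and $w'-w$ gives $\rho(m)>\frac12$. Thus $\a_{k,1}$ does not tend to zero, and by Theorem \ref{sing} the form is not singular.
\end{enumerate}
\end{remarks}

\section{Bases of approximating vectors}\label{bases}

\subsection*{Proof of Theorem \ref{basis}}
Let $L_\a$ be badly approximable, and choose $K$ as in the proof of Theorem \ref{bad}. For $Q\ge2\ell SK$ take $t=\lfloor Q/(2\ell SK)\rfloor$, and let $r_1,\dots,r_\ell$ be given by Lemma \ref{key}. We pass to a basis in the standard way (cf.\ \cite[Ch.~I]{Cas}). Among the finitely many integral vectors
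\[
s_1r_1+\cdots+s_ir_i\qquad(0\le s_j\le1,\ s_i>0),
\]
which include $r_i$, let $v_i$ be one whose coefficient $s_i$ has the least value, say $s_i^*$. From any integral vector in the span of $r_1,\dots,r_i$ we may subtract an integral multiple of $v_i$ to bring the coefficient of $r_i$ into $[0,s_i^*)$. That coefficient is then zero, for otherwise reducing the other coefficients modulo $1$ would contradict the choice of $v_i$. By induction $v_1,\dots,v_\ell$ generate $\Z^\ell$. The matrix $A\in\GL(\ell,\Z)$ with these rows satisfies $\|A\|_\infty\le\ell SKt<Q$ and
\[
\max_i|\xi(v_i)|<\ell t^{-n}\le\ell(4\ell SK)^nQ^{-n}.
\]
For $2\le Q<2\ell SK$ use the identity matrix and enlarge the constant.

Conversely, suppose that the matrices exist, and fix an integer $E\ge\max(2,2n\cdot n!\,C)$. Given $r=(q,p)$ with $q\ne0$, take the matrix $A$ belonging to $Q=E\|q\|_\infty$. Replace one of its rows by $r$ in such a way that it stays non-singular. The column operation that led to \eqref{det} now gives
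\[
1\le n!\,Q^n|\xi(r)|+n\cdot n!\,\|q\|_\infty Q^{n-1}\cdot CQ^{-n}\le n!\,Q^n|\xi(r)|+\tfrac12.
\]
Hence $|\xi(r)|\ge(2\,n!\,E^n)^{-1}\|q\|_\infty^{-n}$, and $L_\a$ is badly approximable. \qed

\begin{thebibliography}{10}

\bibitem{AM} Akhunzhanov, R. \& Moshchevitin, N., On badly approximable vectors. arXiv:2002.00433.

\bibitem{AD} Andersen, N. \& Duke, W., The Minkowski chain and Diophantine approximation. {\it J. Th\'eor. Nombres Bordeaux} 32 (2020), no.~2, 503--523; arXiv:1908.06157.

\bibitem{Cas} Cassels, J. W. S., An introduction to the geometry of numbers. Springer, Berlin, 1959.

\bibitem{Da} Dani, S. G., Divergent trajectories of flows on homogeneous spaces and Diophantine approximation. {\it J. Reine Angew. Math.} 359 (1985), 55--89.

\bibitem{DS} Davenport, H. \& Schmidt, W. M., Dirichlet's theorem on Diophantine approximation. Symposia Mathematica, Vol.~IV, Academic Press, London, 1970, 113--132.

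\bibitem{Min1} Minkowski, H., Ein Kriterium f\"ur die algebraischen Zahlen. {\it G\"ott. Nachr.} (1899), 64--88.

\bibitem{Min2} Minkowski, H., Zur Theorie der Einheiten in den algebraischen Zahlk\"orpern. {\it G\"ott. Nachr.} (1900), 90--93.

\bibitem{Mo} Moshchevitin, N., Approximation to a real number and its cube by rational numbers. arXiv:2611.35899.

\bibitem{Sch} Schmidt, W. M., Diophantine approximation. {\it Lecture Notes in Mathematics} 785, Springer, Berlin, 1980.

\bibitem{Ta} Taussky, O., A recurring theorem on determinants. {\it Amer. Math. Monthly} 56 (1949), 672--676.

\end{thebibliography}
\end{document}
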